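\documentclass{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bbm,cite}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbbm{1}[#1]}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{o_{\pr}}
\newcommand{\up}{\underline{p}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cC}{\mathcal{C}}
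\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\len}{len}

\title{Critical window of the\\random degree constrained process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the random degree constrained process (RDCP) the edges of $K_n$ are offered in random order, and an edge is kept unless one of its end-vertices has already reached its prescribed degree. The random $d$-process is the case of equal constraints. Warnke and Wormald~\cite{WW} proved that a giant component appears at a critical time, and R\'ath, Sz\H{o}ke and Warnke~\cite{RSW} characterized this time by the principal eigenvalue of an integral operator.

We determine what happens at and around the critical time, for every distribution of constraints on $\{2,\dots,\Delta\}$ other than the $2$-regular one. The critical window has width of order $n^{-1/3}$. Inside it, the component sizes are of order $n^{2/3}$ and converge to the standard multiplicative coalescent, and the components converge as metric measure spaces to the Erd\H{o}s--R\'enyi limit. Outside it, at any distance $n^{-1/3}\ll\varepsilon\ll1$ from the critical time, we find the asymptotic size of the largest subcritical component and of the two largest supercritical components. All constants are expressed through the principal eigenfunction. The proof rests on an exact representation: contracting the edges at saturated vertices turns the RDCP into a configuration model, whose Molloy--Reed threshold is the critical time.

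\vspace{0.5em}
\noindent
\textbf{Keywords:} random degree constrained process; random $d$-process; critical window; multiplicative coalescent; scaling limit; configuration model

\noindent
\textbf{AMS MSC 2020:} 05C80; 60C05; 60J90; 82B27
\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Finite-size scaling.} The birth of the giant component in the Erd\H{o}s--R\'enyi graph is understood in great detail. Let the mean degree be $1\pm\varepsilon$ with $n^{-1/3}\ll\varepsilon\ll1$. Then the largest component has about $2\varepsilon^{-2}\ln(\varepsilon^3n)$ vertices on the subcritical side and about $2\varepsilon n$ vertices on the supercritical side~\cite{B84,L90}. In the critical window $\varepsilon=O(n^{-1/3})$ the component sizes evolve as the standard multiplicative coalescent~\cite{A97}, and the components have a fractal scaling limit~\cite{ABG}. This picture is expected to hold for a wide range of mean-field models. It is hardest to establish for processes in which the fate of an edge depends on the past.

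\smallskip

\textbf{RDCP.} One of the oldest such processes is the random degree constrained process (RDCP) of Ruci\'nski and Wormald~\cite{RW92}, which also serves as a model of polymerization. Each vertex has a capacity, the pairs of vertices are inspected in random order, and a pair becomes an edge if both of its vertices have capacity left. If all capacities equal $d$, this is the random $d$-process.

\smallskip

\textbf{Phase transition of the RDCP.} Ben-Naim and Krapivsky~\cite{BK} studied the transition of the $d$-process with rate equations. Warnke and Wormald~\cite{WW} proved that the RDCP has a critical time $t_c$: the largest component has size $O(\ln n)$ at any fixed earlier time and $\Theta(n)$ at any fixed later time. Eslava and Warnke~\cite{EW} announced that in the $d$-process the limiting density of the giant grows linearly after $t_c$. R\'ath, Sz\H{o}ke and Warnke~\cite{RSW} found the local weak limit and a spectral characterization of $t_c$, from which R\'ath and Sz\H{o}ke~\cite{RS} derived the asymptotics of $t_c$ when almost all constraints equal $2$. These results locate the transition and describe the graph at a fixed distance from it. To our knowledge, even the order of magnitude of the largest component at time $t_c$ was not known.

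\smallskip

\textbf{Universality.} We prove that the whole Erd\H{o}s--R\'enyi picture described above holds for the RDCP, and in particular for the $d$-process with any $d\ge3$. The constraint distribution only affects the units of time, mass and distance, and we compute these units.

\smallskip

\textbf{A configuration model inside the RDCP.} The RDCP is not a uniform graph with given degrees, even approximately. Its final graph is not contiguous to the uniform one when the constraints are far from regular~\cite{MSW}, and Harangi and M\'arton~\cite{HM} recently proved the same for the $d$-process with $d\ge31$. However, the edges that join two \emph{unsaturated} vertices do form a uniform graph, given their degrees and all the other edges. The other edges form clusters, which we call blobs. We show that the blobs are strictly subcritical at time $t_c$, because their branching operator is a rank-one perturbation of the operator of~\cite{RSW}. The same perturbation lets us compute the degree statistics of the blobs, with an error that is smaller than the width of the window.

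\smallskip

\textbf{Structure of the rest of Section~\ref{sec:intro}.} Section~\ref{ss:model} defines the process and Section~\ref{ss:const} the constants. Section~\ref{ss:main} states the main results, and Section~\ref{ss:cor} their consequences in discrete time and in the almost $2$-regular case. Section~\ref{ss:lit} credits the methods that we build on, and Section~\ref{ss:outline} outlines the proof.

\subsection{The random degree constrained process}\label{ss:model}

We fix a probability distribution $\up=(p_k)_{k=2}^\Delta$ with $p_2<1$ and write $D$ for a random variable with this distribution. Implicit constants may depend on $\up$. We write $(x)_j=x(x-1)\cdots(x-j+1)$, and `whp' means `with probability tending to $1$ as $n\to\infty$'.

\begin{definition}[Continuous-time RDCP]
The vertices $v\in[n]$ have i.i.d.\ \emph{constraints} $d(v)$ with distribution $\up$. Independently, the pairs of vertices have i.i.d.\ exponential \emph{activation times} with mean $n$. The graph $G(0)$ is empty. A vertex is \emph{unsaturated} while its degree is less than its constraint. A pair becomes an edge at its activation time if both of its vertices are unsaturated just before that time. We write $G(t)$ for the graph at time $t$ and $U(t)$ for its set of unsaturated vertices. The components of $G(t)$ in decreasing order of size are $\cC_1(t),\cC_2(t),\dots$, with ties broken by the smallest label.
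\end{definition}

\subsection{Critical time and scaling constants}\label{ss:const}

\begin{notation}[The times $\tau_j$]\label{not:tau}
Let $\lambda$ solve $\lambda'(t)=\pr(\mathrm{POI}(\lambda(t))<D)$, $\lambda(0)=0$, where the Poisson variable is independent of $D$. Let $\Omega$ be a probability space carrying $D$ and an independent Poisson process $X$ with intensity $\lambda'$. For $j\ge1$ let
\[
\tau_j:=\inf\{t\ge0: X(t)+j>D\},\qquad \pi_j(t):=\pr(\tau_j>t)=\pr(X(t)+j\le D).
\]
We write $H$ for the density of $\tau_2$. Let $T_t$ be the integral operator on $L^2(\Omega)$ with kernel $\tau_2(\omega)\wedge\tau_2(\omega')\wedge t$.
\end{notation}

A vertex that receives edges at the jumps of $X$ has room for $j$ further edges until time $\tau_j$. Note that $\tau_1\ge\tau_2\ge\cdots$ and $\pi_1=\lambda'$. Since $\lambda'\ge \mathrm e^{-\lambda}$, we have $\lambda(t)\ge\ln(1+t)$. Given $D\ge j$, the variable $\lambda(\tau_j)$ is gamma distributed with shape $D-j+1$, while $\tau_j=0$ if $D<j$. Hence
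\begin{equation}\label{eq:gamma}
\ev[\lambda(\tau_j)^j\mid D]=(D)_j.
\end{equation}

The next result is from~\cite{RSW}. We use it in the form of \cite[Theorem~2.10, Proposition~2.18]{RS}, where $t_c$ is denoted by $\hat t_c$ and $T_t$ is restricted to functions of $\tau_2$. The restriction does not change the norm.

\begin{proposition}[Spectral characterization of the critical time]\label{prop:spec}
The critical time $t_c$ is the unique time with $\norm{T_{t_c}}=1$. There is a function $w$, positive on $(0,\infty)$, such that
\begin{equation}\label{eq:w}
w(x)=\ev\big[(x\wedge\tau_2\wedge t_c)\,w(\tau_2)\big],\qquad x\ge0.
\end{equation}
It solves $w''=-Hw$, $w(0)=0$, $w'(0)=1$ on $[0,t_c)$, and it is constant on $[t_c,\infty)$.
\end{proposition}

\begin{remark}[The critical time is finite]
Let $f=\lambda(\tau_2)$. Then $\ip f{T_tf}=\int_0^t(\ev[f\ind{\tau_2>x}])^2\,\mathrm dx$. We also have $\int_0^\infty\lambda'(x)\,\ev[f\ind{\tau_2>x}]\,\mathrm dx=\ev f^2$ and $\int_0^\infty(\lambda')^2=\ev\lambda(\tau_1)$. So Cauchy--Schwarz and~\eqref{eq:gamma} give $\lim_{t\to\infty}\norm{T_t}\ge\ev (D)_2/\ev D>1$.
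\end{remark}

\begin{notation}[Scaling constants]
We define the positive constants
\[
A_j:=\ev\big[w(\tau_j)^j\big]\quad(j=1,2,3),\qquad \kappa:=w'(t_c-)=w(t_c)\,\pi_2(t_c),
\]
and the units of time, mass and distance
\begin{equation}\label{eq:units}
\mathsf t_n:=\frac{A_3^{2/3}}{\kappa^2}\,n^{-1/3},\qquad
\mathsf v_n:=\frac{A_1}{A_3^{1/3}}\,n^{2/3},\qquad
\mathsf d_n:=\frac{A_2}{A_3^{2/3}}\,n^{1/3}.
\end{equation}
\end{notation}

\subsection{Main results}\label{ss:main}

\begin{notation}[Erd\H{o}s--R\'enyi limit objects]
Let $\ell^2_\downarrow$ be the set of non-increasing sequences in $\ell^2$, with the $\ell^2$ metric. The \emph{multiplicative coalescent} is the Markov process on $\ell^2_\downarrow$ in which any two masses $x,y$ merge at rate $xy$. Aldous~\cite{A97} proved that it has the Feller property. He also constructed its \emph{standard} version $(\xi(\theta))_{\theta\in\mathbb R}$. Here $\xi(\theta)$ is distributed as the ordered lengths of the excursions of $W(s)+\theta s-s^2/2$ above its running minimum, where $W$ is a Brownian motion. These lengths are almost surely positive and distinct.

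Take the components of $G(n,n^{-1}+\theta n^{-4/3})$ in decreasing order of size, divide their graph distances by $n^{1/3}$, and equip each with its uniform probability measure. These spaces converge in distribution, in the product Gromov--Hausdorff--Prokhorov (GHP) topology, to a sequence $\cM(\theta)$ of compact metric measure spaces~\cite{ABG,ABGM}.
\end{notation}

\begin{theorem}[Inside the critical window]\label{thm:window}
Let $t(\theta)=t_c+\theta\,\mathsf t_n$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The finite-dimensional distributions of the $\ell^2_\downarrow$-valued process
\[
\theta\mapsto\big(|\cC_i(t(\theta))|/\mathsf v_n\big)_{i\ge1}
\]
converge to those of the standard multiplicative coalescent $(\xi(\theta))_{\theta\in\mathbb R}$.
\item Fix $\theta\in\mathbb R$. Equip each $\cC_i(t(\theta))$ with its graph distance divided by $\mathsf d_n$ and with its uniform probability measure. Then $(\cC_i(t(\theta)))_{i\ge1}$ converges in distribution to $\cM(\theta)$ in the product GHP topology.
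\end{enumerate}
\end{theorem}

\begin{theorem}[Outside the critical window]\label{thm:outside}
If $\varepsilon=\varepsilon_n\to0$ and $\varepsilon^3n\to\infty$, then
\begin{align*}
|\cC_1(t_c-\varepsilon)|&=(2+\op(1))\,\frac{A_1A_3}{\kappa^4}\,\varepsilon^{-2}\ln(\varepsilon^3n),\\
|\cC_1(t_c+\varepsilon)|&=(2+\op(1))\,\frac{A_1\kappa^2}{A_3}\,\varepsilon n,\\
|\cC_2(t_c+\varepsilon)|&=(2+\op(1))\,\frac{A_1A_3}{\kappa^4}\,\varepsilon^{-2}\ln(\varepsilon^3n).
\end{align*}
\end{theorem}

Up to taking subsequences, the two theorems cover every sequence of times that tends to $t_c$. If there are no constraints, then formally $t_c=A_j=\kappa=1$, and the statements become the classical ones.

\subsection{Discrete time and the almost 2-regular case}\label{ss:cor}

The process is often parametrized by its number of edges. Let $G^{\mathrm{disc}}(s)$ be the graph formed by the first $\lfloor sn\rfloor$ edges. In this parametrization the critical time is $s_c=\frac12\int_0^{t_c}\lambda'(t)^2\,\mathrm dt$.

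\begin{corollary}[Discrete time]\label{cor:disc}
Theorem~\ref{thm:window}(a) and the first two formulas of Theorem~\ref{thm:outside} hold for $G^{\mathrm{disc}}$, with $t_c$ replaced by $s_c$ and $\kappa^2$ replaced by $2\kappa^2/\lambda'(t_c)^2$.
\end{corollary}

R\'ath and Sz\H{o}ke \cite[Remark~1.9]{RS} suggested that, when $p_2$ is close to $1$, the large-scale structure of the RDCP resembles that of percolation on the configuration model. The next result confirms this in the critical window, if we let first $n\to\infty$ and then $p_2\to1$.

\begin{proposition}[Almost $2$-regular scaling constants]\label{prop:2reg}
If $\Delta$ is fixed and $p_2\to1$, then
\[
A_1\to2,\qquad A_2\to2,\qquad A_3\sim\ev (D)_3,\qquad \kappa\sim\lambda'(t_c)\sim\ev[D(D-2)].
\]
\end{proposition}

\begin{remark}[Comparison with the configuration model]
Write $\mu_3=\ev(D)_3$. As $p_2\to1$, one unit of the window asymptotically contains $\frac12(\mu_3n)^{2/3}$ edges. The unit of mass becomes $2\mu_3^{-1/3}n^{2/3}$, and the unit of distance becomes $2\mu_3^{-2/3}n^{1/3}$. Critical percolation on the configuration model with degree distribution $\up$ has the same three asymptotics, as one sees by putting $M\sim2n$ and $\beta\sim\mu_3/2$ in Theorem~\ref{thm:CM} below.
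\end{remark}

\subsection{Further related literature}\label{ss:lit}

\textbf{Other graph processes.} The closest analogues of our theorems concern bounded-size Achlioptas processes. Their critical window was found by Bhamidi, Budhiraja and Wang~\cite{BBW}, and the two neighboring regimes were treated by Riordan and Warnke~\cite{RiW}. The idea of exposing a process in two rounds, the second of which is uniform, is central to~\cite{RiW}. The word `blob' and the averaging of distances inside blobs come from Bhamidi, Broutin, Sen and Wang~\cite{BBSW}. Their blobs are the barely subcritical components of an earlier graph. Ours are defined by saturation and have only logarithmic size. Conditional uniformity has also been used for the vacant set of a random walk~\cite{CF} and for a process with a forbidden degree~\cite{Me}.

\smallskip

\textbf{Near-critical configuration models.} The threshold is due to Molloy and Reed~\cite{MR}. We use the critical scaling limits of~\cite{DHLS} and~\cite{BS} as black boxes. Critical component sizes of configuration models whose vertices are small graphs were studied in~\cite{HLS}. Outside the window, Riordan~\cite{R12} treated bounded degrees. For unbounded degrees, the barely supercritical giant was found in~\cite{JL,HJL}, and a subcritical upper bound was proved in~\cite{CP}. Blob degrees are unbounded and we need matching lower bounds too, so we include a short proof by the exploration method of~\cite{NP,R12}.

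\smallskip

\textbf{Subgraph counts.} For subgraphs of fixed size, formulas like that of Lemma~\ref{lem:sub} are implicit in the local limit of~\cite{RSW}, and they appear for paths and cycles of the $d$-process in~\cite{HM}. We need subgraphs of growing size and a relative error $o(n^{-1/3})$. Our bound on the blob sizes adapts the tree-graph inequalities of Aizenman and Newman~\cite{AN}.

\subsection{Structure of the rest of this paper}\label{ss:outline}

In Section~\ref{ss:reduction} we prove the exact representation, state two key propositions and derive the main theorems from them. Section~\ref{ss:consequences} contains the proofs of Corollary~\ref{cor:disc} and Proposition~\ref{prop:2reg}. The first key proposition describes the blobs of the RDCP and is proved in Section~\ref{ss:blobs}. The second describes a random matching of blobs and is proved in Section~\ref{ss:matching}.

\section{Asymptotic behavior near the critical time}

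\subsection{Reduction to a configuration model}\label{ss:reduction}

\begin{definition}[Blob systems]
A \emph{blob system} consists of a graph on $[n]$, whose components are called \emph{blobs}, a set $U\subseteq[n]$, and at most $\Delta$ half-edges at each vertex of $U$. The total number $M$ of half-edges is even. For a blob $B$, let $h_B$ be its number of half-edges. For a vertex set $C$, let $u(C)=|C\cap U|$. If $e\ne e'$ are half-edges of the same blob, then $\len(e,e')$ is one plus the distance of their vertices within the blob.

A perfect matching of the half-edges adds $M/2$ edges to the graph. The matching is \emph{simple} if these edges include no loop and no two parallel edges.
\end{definition}

\begin{definition}[The blob system of the RDCP]
An edge of $G(t)$ is \emph{free} if both of its end-vertices are in $U(t)$, and it is \emph{bound} otherwise. The blob system $\mathcal B(t)$ consists of the graph of bound edges, the set $U(t)$, and one half-edge at $v$ for each free edge at $v$.
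\end{definition}

\begin{lemma}[Conditional law of the free edges]\label{lem:uniform}
Given $\mathcal B(t)$, the graph $G(t)$ is distributed as the graph obtained from $\mathcal B(t)$ by a uniform simple matching.
\end{lemma}

\begin{proof}
Condition on the constraints and fix $S\subseteq[n]$. Consider the process with the same activation times in which the constraints of the vertices of $S$ are ignored. At time $t$ its graph is $G^\circ\cup\Gamma$, where $\Gamma$ consists of all activated pairs inside $S$, and $G^\circ$ depends only on the activation times of the other pairs. Thus $\Gamma$ is a binomial random graph on $S$, independent of $G^\circ$.

The two processes agree until a vertex of $S$ reaches its constraint. Hence $U(t)=S$ holds if and only if all vertices outside $S$ are saturated in $G^\circ$ and $\deg_{G^\circ}(v)+\deg_\Gamma(v)<d(v)$ for all $v\in S$. In this case $G^\circ$ consists of the bound edges and $\Gamma$ of the free ones. The condition involves $\Gamma$ only through its degrees, and a binomial random graph is uniform given its degrees. Finally, all simple graphs with given degrees arise from the same number of matchings.
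\end{proof}

The first key proposition collects what we need to know about $\mathcal B(t)$. Sums over $B$ run over all blobs, and $\sum_{e\ne e'}$ runs over ordered pairs of distinct half-edges of $B$. The Molloy--Reed parameter of a blob system is
\[
\eta:=\frac1M\sum_Bh_B(h_B-2).
\]

\begin{proposition}[Statistics of the blobs]\label{prop:A}
There are constants $m,z,c_0,C_0>0$ such that the following holds for $\mathcal B(t_n)$ whenever $t_n\to t_c$. Whp,
\begin{equation}\label{eq:exp}
\sum_B\mathrm e^{c_0|B|}\le C_0n.
\end{equation}
In probability,
\begin{equation}\label{eq:limits}
\frac1n\sum_B\Big(h_B,\ h_B|B|,\ h_Bu(B),\ \sum_{e\ne e'}\len(e,e'),\ (h_B)_3\Big)\longrightarrow\big(m,\ zA_1,\ z\kappa,\ z^2A_2,\ z^3A_3\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:eta}
\eta=\Big(\frac{z^2\kappa^2}{m}+o(1)\Big)(t_n-t_c)+\op(n^{-1/3}).
\end{equation}
\end{proposition}

The second key proposition no longer involves the process. We put
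\begin{equation}\label{eq:greek}
\gamma:=\frac{zA_1}m,\qquad\gamma':=\frac{z\kappa}m,\qquad\zeta:=\frac{z^2A_2}m,\qquad\beta:=\frac{z^3A_3}m.
\end{equation}

\begin{proposition}[Components of a random matching of blobs]\label{prop:B}
Consider a deterministic sequence of blob systems that satisfies \eqref{eq:exp}, \eqref{eq:limits} and $\eta\to0$. Let $\cC_1,\cC_2,\dots$ be the components produced by a uniform simple matching, in decreasing order of size.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Suppose that $\eta\,\beta^{-2/3}M^{1/3}\to\theta\in\mathbb R$. Then the decreasing rearrangements of
\[
\Big(\frac{|\cC_i|}{\gamma\beta^{-1/3}M^{2/3}}\Big)_{i\ge1}\qquad\text{and}\qquad\Big(\frac{u(\cC_i)}{\gamma'\beta^{-1/3}M^{2/3}}\Big)_{i\ge1}
\]
converge jointly in distribution to $(\xi(\theta),\xi(\theta))$. With distances divided by $\zeta\beta^{-2/3}M^{1/3}$ and with uniform probability measures, $(\cC_i)_{i\ge1}$ converges in distribution to $\cM(\theta)$.
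\item Suppose that $\Lambda:=\ln(|\eta|^3n)\to\infty$. If $\eta<0$, then $|\cC_1|=(2+\op(1))\gamma\beta\eta^{-2}\Lambda$. If $\eta>0$, then $|\cC_1|=(2+\op(1))\gamma\eta M/\beta$ and $|\cC_2|=(2+\op(1))\gamma\beta\eta^{-2}\Lambda$.
\end{enumerate}
\end{proposition}

We defer both proofs and first derive the main results. To pass from one time to several, we compare the process with an exact multiplicative coalescent, in the spirit of~\cite{BBW}. The comparison uses the following form of \cite[Lemma~17]{A97}.

\begin{claim}[Squeezing]\label{cl:squeeze}
Let $x\in\ell^2_\downarrow$ list the component weights of a finite graph with non-negative vertex weights. Let $y\in\ell^2_\downarrow$ be the same list after adding edges and increasing weights. Then $\norm{y-x}^2\le\norm y^2-\norm x^2$. Consequently, if $(x_n,y_n)$ are random pairs of this kind, and $x_n$ and $y_n$ have the same limit in distribution, then $\norm{y_n-x_n}\to0$ in probability.
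\end{claim}

\begin{proof}
The partial sums of $y$ dominate those of $x$, so summation by parts gives $\ip{y-x}{x}\ge0$. This is the inequality. In the second statement, $\mathrm e^{-\norm{x_n}^2}-\mathrm e^{-\norm{y_n}^2}$ is non-negative and its mean tends to $0$. By tightness, $\norm{y_n}^2-\norm{x_n}^2\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:window} and~\ref{thm:outside}]
Let $t_n\to t_c$. Every subsequence has a further subsequence along which the conclusions of Proposition~\ref{prop:A} hold almost surely. By Lemma~\ref{lem:uniform} we may therefore apply Proposition~\ref{prop:B} conditionally on $\mathcal B(t_n)$.

If $t_n=t_c\pm\varepsilon$ with $\varepsilon^3n\to\infty$, then $\eta\sim\pm z^2\kappa^2\varepsilon/m$, $M\sim mn$ and $\Lambda\sim\ln(\varepsilon^3n)$. By~\eqref{eq:greek},
\[
\gamma\beta\eta^{-2}\sim\frac{A_1A_3}{\kappa^4}\,\varepsilon^{-2},\qquad\frac{\gamma|\eta|M}\beta\sim\frac{A_1\kappa^2}{A_3}\,\varepsilon n.
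\]
This proves Theorem~\ref{thm:outside}.

Now let $(t_n-t_c)/\mathsf t_n\to\theta$, and put $\mathsf u_n:=\kappa A_3^{-1/3}n^{2/3}$. From \eqref{eq:units}, \eqref{eq:eta} and \eqref{eq:greek} we get
\[
\eta\beta^{-2/3}M^{1/3}\to\theta,\quad\gamma\beta^{-1/3}M^{2/3}\sim\mathsf v_n,\quad\gamma'\beta^{-1/3}M^{2/3}\sim\mathsf u_n,\quad\zeta\beta^{-2/3}M^{1/3}\sim\mathsf d_n.
\]
This proves Theorem~\ref{thm:window}(b). Let $x_n(t)$ and $y_n(t)$ be the decreasing rearrangements of $(|\cC_i(t)|/\mathsf v_n)_i$ and $(|\cC_i(t)\cap U(t)|/\mathsf u_n)_i$. We have also shown that
\begin{equation}\label{eq:onetime}
\big(x_n(t_n),y_n(t_n)\big)\Rightarrow\big(\xi(\theta),\xi(\theta)\big)\qquad\text{whenever }(t_n-t_c)/\mathsf t_n\to\theta.
\end{equation}

Fix $\theta_1<\dots<\theta_k$ and put $t_1=t(\theta_1)$. For $\theta\ge\theta_1$, let $G^+(\theta)$ be $G(t_1)$ together with all pairs inside $U(t_1)$ that are activated during $(t_1,t(\theta)]$. Give weight $1/\mathsf u_n$ to the vertices of $U(t_1)$ and weight $0$ to the others. Let $y_n^+(\theta)\in\ell^2_\downarrow$ list the component weights of $G^+(\theta)$.

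A non-adjacent pair inside $U(t_1)$ has not been activated by time $t_1$, and $\mathsf u_n^2\mathsf t_n/n=1$. Hence $y_n^+$ is exactly a multiplicative coalescent started from $y_n(t_1)$. By~\eqref{eq:onetime} and the Feller property, $(y_n^+(\theta_l))_{l\le k}\Rightarrow(\xi(\theta_l))_{l\le k}$. Since $G(t(\theta_l))\subseteq G^+(\theta_l)$ and $U(t(\theta_l))\subseteq U(t_1)$, Claim~\ref{cl:squeeze} and~\eqref{eq:onetime} give $\norm{y_n^+(\theta_l)-y_n(t(\theta_l))}\to0$ in probability. Also $\norm{y_n(t(\theta_l))-x_n(t(\theta_l))}\to0$ in probability by~\eqref{eq:onetime}. Theorem~\ref{thm:window}(a) follows.
\end{proof}

\subsection{Discrete time and the almost 2-regular limit}\label{ss:consequences}

We need the following instance of the differential equation method~\cite{W99}, both here and in Section~\ref{ss:blobs}.

\begin{claim}[Number of unsaturated vertices]\label{cl:DE}
Let $\mathcal G$ be the event that $\big||U(s)|/n-\lambda'(s)\big|\le n^{-2/5}$ for all $s\le2t_c$. Then $\pr(\mathcal G^c)=O(\exp(-n^{1/6}))$.
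\end{claim}

\begin{proof}
Let $Z_k(s)$ be the fraction of vertices with $d(v)-\deg(v)=k$ at time $s$. An unsaturated vertex gains an edge at rate $(|U(s)|-O(1))/n$. So for $1\le k\le\Delta$ the drift of $Z_k$ is $(Z_{k+1}-Z_k)\sum_{l\ge1}Z_l+O(1/n)$. The corresponding differential equations are solved by the functions $\pr(D-X(s)=k)$, whose sum over $k\ge1$ is $\lambda'(s)$.

The jumps of $Z_k$ are at most $2/n$ and occur at rate at most $n$. By the Hoeffding and Freedman inequalities, for any fixed $c>0$ the initial errors and the martingale parts on $[0,2t_c]$ are at most $cn^{-2/5}$, except with probability $\exp(-\Omega(n^{1/5}))$. Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
On $\mathcal G$, edges are added at rate $\frac n2\lambda'(t)^2+O(n^{3/5})$. So, uniformly in $t\le2t_c$, the graph $G(t)$ has $\frac n2\int_0^t(\lambda')^2+O_\pr(n^{3/5})$ edges. Hence for $s_n\to s_c$ there are deterministic times
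\[
t_n^\pm=t_c+\big(2\lambda'(t_c)^{-2}+o(1)\big)(s_n-s_c)+o(n^{-1/3})
\]
such that $G(t_n^-)\subseteq G^{\mathrm{disc}}(s_n)\subseteq G(t_n^+)$ whp. Outside the window, the result follows because the size of the largest component is monotone. Inside the window, we may enlarge $[t_n^-,t_n^+]$ by $o(n^{-1/3})$ so that it contains the corresponding time $t(\theta)$. By~\eqref{eq:onetime} and Claim~\ref{cl:squeeze}, the rescaled size vectors of $G^{\mathrm{disc}}(s_n)$ and $G(t(\theta))$ are then both within $\op(1)$ of $x_n(t_n^-)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2reg}]
Let $\Upsilon=\ev[D(D-2)]$. We use two results of~\cite{RS}. First, $\Upsilon t_c\to1$ as $p_2\to1$ (Theorem~1.13 there). Second, $t\lambda'(t)\to1$ as $t\to\infty$, uniformly in $\up$ (proof of Claim~2.6 there). Differentiating $\lambda'=\pi_1$ and using $H=-\pi_2'$, we find
\[
q:=H\lambda+\lambda''=\lambda'\sum_kp_k(k-2)\,\mathrm e^{-\lambda}\frac{\lambda^{k-1}}{(k-1)!}\ge0,
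\]
and hence
\[
\int_0^t\lambda q=\sum_kp_k\,k(k-2)\,\pr(X(t)>k)\le\Upsilon\cdot\big(1\wedge\lambda(t)^2\big).
\]
On $[0,t_c)$ we have $(w\lambda'-w'\lambda)'=wq$, so $(w/\lambda)'(t)=-\lambda(t)^{-2}\int_0^twq\le0$. Since $w/\lambda\to1$ at $0$, this gives $w\le\lambda$, and then
\[
0\le1-\frac{w(t)}{\lambda(t)}\le\Upsilon\int_0^{t_c}\big(1\wedge\lambda(s)^{-2}\big)\,\mathrm ds=o(1),\qquad 0<t\le t_c.
\]
The last step uses $\lambda(s)\ge\ln(1+s)$ and $\Upsilon t_c\to1$. Thus $w(t)\sim\lambda(t\wedge t_c)$ uniformly in $t>0$. As $\lambda(t_c)\to\infty$, equation~\eqref{eq:gamma} gives $A_j\sim\ev(D)_j$.

Finally, $\lambda'=O(\mathrm e^{-\lambda/2})$ implies $\lambda(t_c)=O(\ln t_c)$, while $1-p_2=O(1/t_c)$. So at time $t_c$ the values $D\ge3$ contribute a vanishing fraction of $\pi_1$ and of $\pi_2$. Therefore $\kappa\sim\lambda(t_c)\mathrm e^{-\lambda(t_c)}\sim\lambda'(t_c)\sim1/t_c\sim\Upsilon$.
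\end{proof}

\subsection{Statistics of the blobs}\label{ss:blobs}

In this section we prove Proposition~\ref{prop:A}. Decreasing $\Delta$ if necessary, we assume that $p_\Delta>0$.

\subsubsection{Subgraph probabilities}

\begin{lemma}[Probability of a small subgraph]\label{lem:sub}
Let $t\in[t_c/2,2t_c]$. Let $F$ be a connected graph on a set $R\subseteq[n]$ with $1\le e(F)\le\ln^3n$ edges, and let $S\subseteq R$. Take independent samples $(\omega_x)_{x\in R}$ from $\Omega$. For a vertex $x$ of degree $j$ in $F$, put $\tau^x=\tau_j(\omega_x)$ and $\bar\tau^x=\tau_{j+1}(\omega_x)$. Then, uniformly in $t$, $F$ and $S$,
\begin{multline*}
\pr\big(F\subseteq G(t),\ R\cap U(t)=S\big)\\
=\frac{1+O(n^{-3/8})}{n^{e(F)}}\ \ev\Big[\ind{S=\{x:\bar\tau^x>t\}}\prod_{xy\in E(F)}(\tau^x\wedge\tau^y\wedge t)\Big]+O\big(\mathrm e^{-n^{1/6}}\big).
\end{multline*}
\end{lemma}

We only ever sum this formula over $\exp(O(\ln^4n))$ choices, so we omit the additive error when we apply it.

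\begin{proof}
We construct the process as follows. Pairs inside $R$ and pairs disjoint from $R$ keep their activation times. For each $x\in R$, take an independent Poisson point process $\Pi_x$ of unit intensity on $\mathbb R_+\times[0,1]$. Let $N_x(s)$ be the number of unsaturated vertices outside $R$ that are not adjacent to $x$ just before time $s$. A point $(s,y)\in\Pi_x$ is an \emph{offer} if $y\le N_x(s)/n$. If $x$ is unsaturated when it receives an offer, it is joined to one of these $N_x(s)$ vertices, chosen uniformly. Every non-adjacent pair of unsaturated vertices is then joined at rate $1/n$, so this is the RDCP.

Let $X_x$ count the points $(s,y)\in\Pi_x$ with $y\le\lambda'(s)$. Then the $\omega_x=(d(x),X_x)$ are independent samples from $\Omega$. Call $x$ \emph{regular} if $\Pi_x$ has no point with $s\le t$ and $|y-\lambda'(s)|\le2n^{-2/5}$. This fails with probability at most $\delta_n=O(n^{-2/5})$. Since $N_x(s)$ differs from $|U(s-)|$ by at most $|R|+\Delta$, on the event $\mathcal G$ the offers to a regular vertex $x$ up to time $t$ are exactly the jumps of $X_x$.

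Condition on activation times $t_e\le t$ for the edges $e$ of $F$. Let $s_x$ be the largest $t_e$ at $x$, and let
\[
E_x:=\{\tau^x>s_x,\ \bar\tau^x>t\}\ \text{ for }x\in S,\qquad E_x:=\{\tau^x>s_x,\ \bar\tau^x\le t\}\ \text{ for }x\notin S.
\]
If some $x\in S$ has degree at least $\Delta$ in $F$, or some vertex has degree above $\Delta$, then the probability and the expectation in the lemma both vanish. Otherwise $E_x$ contains the event $\{d(x)=\Delta,\,X_x(t)=0\}$ if $x\in S$, and the event $\{d(x)=\Delta,\,X_x(t)=\Delta-\deg_F(x)\}$ if $x\notin S$. So $\pr(E_x)\ge c$ for a constant $c>0$.

Let $Q$ be the set of pairs inside $R$ that are not in $F$ and are activated by time $t$. Suppose that $\mathcal G$ holds, and consider a regular vertex $x$ of degree $j$ in $F$ that is not covered by $Q$. If all $j$ edges of $F$ at $x$ are accepted, then $x$ is unsaturated before time $s_x$ and has accepted all earlier offers. Hence $X_x(s_x)+j\le d(x)$, that is, $\tau^x>s_x$. In this case $x\in U(t)$ if and only if $X_x(t)+j<d(x)$, that is, $\bar\tau^x>t$. Conversely, if $\tau^x>s_x$, then $x$ is unsaturated whenever one of its edges in $F$ is activated.

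Thus, on $\mathcal G$, the event of the lemma implies that every vertex not covered by $Q$ satisfies $E_x$ or is not regular. It holds if $Q=\emptyset$ and all vertices are regular and satisfy $E_x$. By independence, these two events have conditional probability at most and at least
\[
\ev\big[c^{-2|Q|}\big]\prod_{x\in R}(\pr(E_x)+\delta_n)\qquad\text{and}\qquad\pr(Q=\emptyset)\prod_{x\in R}(\pr(E_x)-\delta_n),
\]
respectively. Both expressions equal $(1+O(|R|\delta_n+|R|^2/n))\prod_x\pr(E_x)$. We now integrate over the $t_e$, each of which has density $(1+O(1/n))/n$ on $[0,t]$. The conditions $\tau^x>s_x$ say exactly that $t_{xy}<\tau^x\wedge\tau^y$ for all edges $xy$ of $F$, which gives the stated product. The additive error is $\pr(\mathcal G^c)$.
\end{proof}

\subsubsection{The branching operator of the blobs}

By Lemma~\ref{lem:sub}, an edge between two vertices of degree $2$ in $F$ contributes the kernel of $T_t$. Let $g_t:=\ind{\tau_3>t}\in L^2(\Omega)$. If the edge is required to be bound, it contributes the kernel
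\[
\big(\tau_2(\omega)\wedge\tau_2(\omega')\wedge t\big)\big(1-g_t(\omega)g_t(\omega')\big)=\tau_2(\omega)\wedge\tau_2(\omega')\wedge t-t\,g_t(\omega)g_t(\omega').
\]
Let $K_t$ be the operator with this kernel, so that $K_tf=T_tf-t\ip{g_t}fg_t$. We define
\[
\psi:=w(\tau_2),\qquad a:=t_c\ip{g_{t_c}}\psi=t_c\pi_3(t_c)w(t_c),\qquad m:=t_c\pi_2(t_c)^2,\qquad z:=\frac{t_c\pi_2(t_c)}a.
\]
Here $a>0$ because $p_2<1$. By~\eqref{eq:w}, $T_{t_c}\psi=\psi$.

\begin{lemma}[Rank-one perturbation]\label{lem:rank}
There are $\rho<1$ and a neighborhood $I\subseteq[t_c/2,2t_c]$ of $t_c$ such that $\norm{K_t}\le\rho$ for $t\in I$. For $t\in I$ let
\[
f_t:=(1-K_t)^{-1}g_t,\qquad\nu(t):=t\ip{g_t}{f_t}.
\]
Then $f_t\to\psi/a$ in $L^2(\Omega)$ as $t\to t_c$. Moreover, $\nu(t_c)=1$ and $\nu'(t_c)=z^2\kappa^2/m$.
\end{lemma}

\begin{proof}
The kernel of $K_{t_c}$ is bounded, symmetric and non-negative. So there is a unit vector $f\ge0$ with
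\[
\norm{K_{t_c}}=\ip f{K_{t_c}f}=\ip f{T_{t_c}f}-t_c\ip{g_{t_c}}f^2.
\]
If this were at least $1$, then $T_{t_c}f=f$ and $\ip{g_{t_c}}f=0$. But the kernel of $T_{t_c}$ is almost surely positive, so $f=T_{t_c}f>0$ almost surely, contradicting $\pi_3(t_c)>0$. Hence $\norm{K_{t_c}}<1$. Since $g_t$ and $K_t$ are norm-continuous in $t$, we obtain $\rho$ and $I$, and $f_t$ is continuous on $I$.

We have $(1-K_{t_c})\psi=a\,g_{t_c}$, so $f_{t_c}=\psi/a$ and $\nu(t_c)=1$. Next, $(1-T_t)f_t=(1-\nu(t))g_t$. Taking the inner product with $\psi=T_{t_c}\psi$ gives
\[
(\nu(t)-1)\ip{g_t}\psi=\ip{(T_t-T_{t_c})\psi}{f_t}.
\]
By dominated convergence, $(T_t-T_{t_c})\psi/(t-t_c)\to\kappa\ind{\tau_2>t_c}$ in $L^2(\Omega)$. Also $\ip{\ind{\tau_2>t_c}}\psi=\kappa$. Therefore $\nu'(t_c)=t_c\kappa^2/a^2=z^2\kappa^2/m$.
\end{proof}

\subsubsection{Blob sizes and concentration}

A \emph{$k$-marked tree} is a tree of bound edges of $G(t)$, possibly a single vertex, with a sequence of $k$ of its vertices that includes all leaves. Repetitions in the sequence are allowed.

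\begin{lemma}[Blobs have exponential tails]\label{lem:tail}
There are $c,C>0$ such that the following holds for large $n$, for $t\in I$ and for integers $1\le r\le\ln^2n$. The expected number of $4$-marked trees with at most $3r$ vertices that lie in a blob of size at least $r$ is at most $Cn\mathrm e^{-cr}$. In particular, this bounds the expected number of vertices in such blobs.
\end{lemma}

\begin{proof}
Let $N_k$ be the number of $(k+1)$-marked trees with at most $3r$ vertices, where $1\le k\le r+3$. The \emph{shape} of such a tree is obtained by suppressing unmarked vertices of degree $2$ and forgetting the labels in $[n]$. A shape has at most $2k$ edges. There are at most $C_1^kk!$ shapes, since the $i$th mark can be attached to the shape spanned by the earlier marks in $O(i)$ ways.

We apply Lemma~\ref{lem:sub} and condition on the samples $\omega_x$ at the vertices of the shape. The paths that replace its edges then contribute independent factors. A path of length $\ell$ contributes at most $t$ if $\ell=1$, and at most $t^2\ip1{K_t^{\ell-2}1}\le t^2\rho^{\ell-2}$ if $\ell\ge2$. These bounds are summable in $\ell$. A tree with $e$ edges has at most $n^{e+1}$ labelings, so $\ev N_k\le nC_2^kk!$ with some $C_2\ge1$.

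Each tree counted in the lemma extends, within its blob, to a tree with between $r$ and $3r$ vertices. Choose $k$ further marks in this extension and take the subtree spanned by all marks. This gives at least $r^k$ different $(k+4)$-marked trees, and each of them determines the original one through its first four marks. So the expectation in question is at most $nC_2^{k+3}(k+3)!\,r^{-k}$. Now take $k=\lfloor r/(\mathrm eC_2)\rfloor$.
\end{proof}

For the rest of Section~\ref{ss:blobs} we fix $L=\lceil C_3\ln n\rceil$, with $C_3$ so large that $\mathrm e^{-cL}$ and $\rho^L$ are at most $n^{-2}$. A blob is \emph{small} if it has at most $L$ vertices. By Lemma~\ref{lem:tail}, whp all blobs are small.

\begin{lemma}[Variance of blob statistics]\label{lem:var}
Let $t\in I$. Let $f(B)$ be a function of a blob, its unsaturated vertices and its half-edges, with $|f|\le n^{1/20}$ on small blobs. Then $\sum_{B\text{ small}}f(B)$ has variance $O(n^{11/10})$.
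\end{lemma}

\begin{proof}
The sum is a function of independent variables: the constraints, and the activation times, where we replace times above $t$ by $\infty$. Suppose that we resample the variable of a pair $e$. Let $J(0)$ be the set of its two vertices. Whenever another pair with exactly one vertex in $J(s-)$ is activated at time $s$, add its other vertex to $J(s)$. By induction over the activations, vertices outside $J(s)$ have the same incident edges in both processes at time $s$.

A blob that contains no vertex of $J(t)$ and no neighbor of $J(t)$ is the same in both systems. So the sum changes by $O(n^{1/20}|J(t)|)$. The set $J(t)$ is independent of both values of the resampled variable, and these values differ with probability $O(1/n)$. The size $|J(s)|$ grows by one at rate at most $|J(s)|$, so comparison with a Yule process gives $\ev|J(t)|^2=O(1)$. Resampling $d(v)$ is treated in the same way, with $J(0)=\{v\}$. The Efron--Stein inequality now gives the bound.
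\end{proof}

\subsubsection{Counting spiders}

An \emph{arm} at a vertex $x$ is a path of $G(t)$ that starts at $x$, whose last edge is free and whose other edges are bound. A \emph{$j$-spider} is a vertex $x$, called its center, with an ordered $j$-tuple of arms at $x$ that are disjoint apart from $x$ and have length at most $L$. We only use $j\le3$.

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Write $t=t_n$. Choose $c_0<c$ so small that $\mathrm e^{c_0L}\le n^{1/20}$ for large $n$. Then \eqref{eq:exp} follows from Lemmas~\ref{lem:tail} and~\ref{lem:var}. For the remaining statements we compute expectations in three steps.

\smallskip
\emph{Step 1: the statistics are spider counts.} Let $B^+$ be the blob $B$ together with all free edges of $G(t)$ that meet it. Suppose that $B$ is small and $B^+$ is a tree. Then each half-edge of $B$ is reached from each vertex of $B$ by exactly one arm. Two half-edges $e\ne e'$ give a $2$-spider for each of the $\len(e,e')$ centers on the path between them. Three distinct half-edges give exactly one $3$-spider. So each statistic in the first column below equals the number of spiders centered in $B$ of the kind in the second column. The third column is explained in Step~3.
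\[
\begin{array}{l|l|l}
\text{statistic}&\text{spiders}&\text{weight}\\\hline
h_B&1\text{-spiders whose arm has length }1&\ev\,\alpha_{1,1}\\
(h_B)_2&2\text{-spiders whose first arm has length }1&\ev[\alpha_{2,1}\alpha_2]\\
h_B|B|&1\text{-spiders}&\ev\,\alpha_1\\
h_Bu(B)&1\text{-spiders with unsaturated center}&\ev[\alpha_1\ind{\tau_2>t}]\\
\sum_{e\ne e'}\len(e,e')&2\text{-spiders}&\ev\,\alpha_2^2\\
(h_B)_3&3\text{-spiders}&\ev\,\alpha_3^3
\end{array}
\]

\smallskip
\emph{Step 2: the other blobs are negligible.} Removing the free edges of a spider leaves a $4$-marked tree with at most $3L$ vertices, where we mark the center and the last vertex of each shortened arm, repeating the center if $j<3$. Each marked tree arises from $O(1)$ spiders. By Lemma~\ref{lem:tail}, the expected number of spiders centered in blobs that are not small is $o(1)$.

Let $Y$ be the number of connected subgraphs of $G(t)$ with exactly one cycle, at most three leaves and at most $\Delta L$ edges. Such a graph has as many edges as vertices, and it is a subdivision of one of finitely many multigraphs. We bound its paths as in the proof of Lemma~\ref{lem:tail}, with $T_t$ in place of $K_t$. Since $\norm{T_t}\to1$, this gives
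\[
\ev Y\le L^{O(1)}\,(1\vee\norm{T_t})^{\Delta L}=n^{o(1)}.
\]
Suppose that $B$ is small and $B^+$ contains a cycle. This cycle meets $B$ and is counted by $Y$, so there are at most $\Delta LY$ such blobs. Their statistics are at most $L^{O(1)}$ each. Moreover, every spider centered in $B$ lies in a graph counted by $Y$: extend it to a spanning tree of $B^+$, add one more edge of $B^+$, and repeatedly delete leaves outside the spider. Each graph counted by $Y$ contains at most $L^{O(1)}$ spiders.

Thus, in each row of the table, the expected sum of the statistic over small blobs differs from the expected number of spiders by at most $n^{o(1)}$.

\smallskip
\emph{Step 3: expected spider counts.} We apply Lemma~\ref{lem:sub} to a $j$-spider and condition on the sample $\omega$ at its center. The arms then contribute independent factors. A free edge together with its outer vertex contributes $b:=t\pi_2(t)$, provided that its inner vertex is unsaturated. So an arm of length $\ell$ contributes $\alpha_{j,\ell}(\omega)$, where $\alpha_{j,1}=b\,\ind{\tau_{j+1}>t}$ and, for $\ell\ge2$,
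\[
\alpha_{j,\ell}(\omega)=b\int_\Omega\Big(\tau_j(\omega)\wedge\tau_2(\omega')\wedge t-t\,\ind{\tau_{j+1}(\omega)>t}\,g_t(\omega')\Big)\big(K_t^{\ell-2}g_t\big)(\omega')\,\pr(\mathrm d\omega').
\]
We have $\alpha_{j,\ell}=O(\rho^\ell)$ uniformly, so the terms with $\ell>L$ add up to $O(n^{-2})$. Let $\alpha_j:=\sum_{\ell\ge1}\alpha_{j,\ell}$. A spider with $e=O(L)$ edges has $(1+O(L^2/n))n^{e+1}$ labelings. Hence, in each row of the table, the expected number of spiders is $n$ times the weight, plus $O(n^{5/8})$.

By Step~2 and Lemma~\ref{lem:var}, and since whp all blobs are small, the sum of each statistic over all blobs is $n$ times its weight, plus $O_\pr(n^{5/8})$. It remains to evaluate the weights. Summing the Neumann series,
\[
\alpha_j(\omega)=b\,(1-\nu(t))\ind{\tau_{j+1}(\omega)>t}+b\int_\Omega\big(\tau_j(\omega)\wedge\tau_2(\omega')\wedge t\big)f_t(\omega')\,\pr(\mathrm d\omega').
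\]
By Lemma~\ref{lem:rank} and~\eqref{eq:w}, $\alpha_j\to z\,w(\tau_j)$ uniformly as $t\to t_c$. Thus the last four weights tend to $zA_1$, $z\kappa$, $z^2A_2$ and $z^3A_3$. The first weight equals $t\pi_2(t)^2\to m$. This proves~\eqref{eq:limits}.

Finally, $\alpha_{2,\ell}=bK_t^{\ell-1}g_t$ for all $\ell\ge1$, so the second weight equals $b^2\ip{g_t}{f_t}=t\pi_2(t)^2\nu(t)$. Dividing the second row by the first gives
\[
1+\eta=\frac{\sum_B(h_B)_2}{\sum_Bh_B}=\nu(t)+O_\pr(n^{-3/8}),
\]
and \eqref{eq:eta} follows from Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Components of a random matching of blobs}\label{ss:matching}

In this section we prove Proposition~\ref{prop:B}. Until Section~\ref{sss:simple} the matching is uniform among all perfect matchings. Let $\sG$ be the resulting multigraph on $[n]$. Let $\sH$ be obtained from $\sG$ by contracting each blob to a point and discarding the blobs with $h_B=0$. Then $\sH$ is the configuration model with degrees $(h_B)$.

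By~\eqref{eq:exp}, all blobs have size $O(\ln n)$. Since $h_B\le\Delta|B|$, the degrees have a bounded exponential moment too. The \emph{size-biased law} gives probability $h_B/M$ to $B$. Under this law, the means of $|B|$, $u(B)$ and $h_B$ tend to $\gamma$, $\gamma'$ and $2$. The mean of $h_B-2$ is $\eta$, and the mean of $(h_B-2)^2=(h_B-1)(h_B-2)-(h_B-2)$ tends to $\beta$. By Cauchy--Schwarz, deleting any $o(n)$ blobs changes each fixed moment of these quantities by $o(1)$, and small exponential moments remain bounded.

\subsubsection{Averaging over balls}

\begin{lemma}[Law of large numbers for balls]\label{lem:avg}
Let $(f(B),\bar f)$ be one of $(|B|,\gamma)$, $(u(B),\gamma')$ and $(h_B,2)$. Fix $r\in\mathbb N$, $\delta>0$ and a sequence $k_n=o(n)$. There is a constant $C$ such that whp
\[
\Big|\sum_{B\in\cV}f(B)-\bar f\,|\cV|\Big|\le\delta|\cV|+C\ln n
\]
for every set $\cV$ of at most $k_n$ blobs that is a union of at most $r$ balls of $\sH$ with a common radius. In particular, this holds for all components of $\sH$ with at most $k_n$ blobs.
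\end{lemma}

\begin{proof}
Fix the centers and reveal the matching by a breadth-first search started from all of them. Each set $\cV$ with these centers is an initial segment in the order of discovery. Given the past, and given that the next pairing discovers a new blob, this blob has the size-biased law on the undiscovered blobs. So there is a constant $\sigma>0$ such that, for large $n$ and while at most $k_n$ blobs have been discovered, the conditional means of $\exp(\pm\sigma(f(B)-\bar f)-\sigma\delta)$ are at most $1$.

The products of these factors are supermartingales, and the centers themselves contribute $O(\ln n)$ to the sum. For large $C$, the maximal inequality bounds the failure probability by $n^{-r-1}$. A union bound over the centers finishes the proof.
\end{proof}

\subsubsection{Outside the window}

\begin{lemma}[Edge counts outside the window]\label{lem:off}
Consider configuration models with positive degrees $(h_B)$ of sum $M=\Theta(n)$. Assume that $\sum_B\mathrm e^{ch_B}=O(n)$ for some $c>0$, and that
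\[
\eta=\frac1M\sum_Bh_B(h_B-2)\to0,\qquad\frac1M\sum_Bh_B(h_B-2)^2\to\beta>0,\qquad\Lambda=\ln(|\eta|^3n)\to\infty.
\]
Let $E_1\ge E_2\ge\cdots$ be the numbers of edges of the components. If $\eta<0$, then $E_1=(2+\op(1))\beta\eta^{-2}\Lambda$. If $\eta>0$, then $E_1=(2+\op(1))\eta M/\beta$ and $E_2=(2+\op(1))\beta\eta^{-2}\Lambda$.
\end{lemma}

\begin{proof}
In this proof $\varepsilon:=|\eta|$ and $i_0:=\lceil3\varepsilon M/\beta\rceil$.

\smallskip
\emph{The exploration.} Initially all half-edges are sleeping. If none is active, we choose a sleeping half-edge uniformly and activate all half-edges of its vertex. Otherwise we pair an active half-edge with a uniformly chosen other unpaired half-edge and remove both. If the partner was sleeping, we activate the other half-edges of its vertex.

Let $S_0=0$. Let $S_i-S_{i-1}=h_B-2$ if step $i$ discovers the vertex $B$, and $S_i-S_{i-1}=-2$ if it discovers no vertex. While the $j$th component is explored, the number of active half-edges is $N_i=S_i+2j$. So this component is finished when $S$ first hits $-2j$. A component with $E$ edges takes $E+1$ steps.

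Let $V_i$ be the sum of $h_B(h_B-2)$ over the vertices discovered in the first $i$ steps. Given the history $\mathcal F_i$, the next increment has mean
\begin{equation}\label{eq:drift}
\mu_i=\frac{\eta M-V_i-2(N_i-1)_+}{M_i},\qquad\text{where }M-2i-1\le M_i\le M.
\end{equation}
For $i\le i_0=o(n)$ and for every history, this increment has mean $o(1)$, variance $\beta+o(1)$ and a bounded exponential moment. Hence, uniformly for $\sigma=O(\varepsilon)$,
\begin{equation}\label{eq:mgf}
\ln\ev\big[\mathrm e^{\sigma(S_{i+1}-S_i)}\,\big|\,\mathcal F_i\big]=\sigma\mu_i+(\beta+o(1))\sigma^2/2.
\end{equation}
Similarly, the increments of $V$ have conditional mean $\beta+o(1)$ and bounded variance. By Doob's inequality, $V_i-\beta i$ and $S_i$ are $\op(i_0)$ uniformly in $i\le i_0$. The same holds for $N_i\le2+2\max_{l\le i}|S_l|$. So whp, with a deterministic error bound,
\begin{equation}\label{eq:drift2}
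\mu_i=\eta-\beta i/M+o(\varepsilon)\qquad\text{for all }i\le i_0.
\end{equation}
When proving that a property of $(S_i)_{i\le i_0}$ holds whp, we may assume that \eqref{eq:drift2} holds surely. Indeed, from its first failure onwards we can use independent Gaussian increments with mean $\eta-\beta i/M$ and variance $\beta$.

\smallskip
\emph{Upper bound for $\eta<0$.} Fix $\delta>0$ and let $k_0=\lceil\varepsilon^{-2}\rceil$, $k=\lceil2(1+\delta)\beta\varepsilon^{-2}\Lambda\rceil$ and $\sigma=\varepsilon/\beta$. Explore only the component of a given vertex of degree $h$, starting with $N_0=h$. Its number of edges $E$ is the hitting time of $0$ by $N$. Since $h_B(h_B-2)\ge-1$ and $k_0+k=o(\varepsilon n)$, formula~\eqref{eq:drift} gives $\mu_i\le-(1-o(1))\varepsilon$ for all $i\le k_0+k$ and every history. So the right-hand side of~\eqref{eq:mgf} is at most $-(1-o(1))\varepsilon^2/(2\beta)$.

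Optional stopping for $N$ gives $\ev[E\wedge k_0]\le2h/\varepsilon$, so $\pr(E>k_0)\le2h\varepsilon$. Optional stopping for $\mathrm e^{\sigma N}$ then gives $\ev[\mathrm e^{\sigma N_{k_0}}\ind{E>k_0}]\le\mathrm e^{\sigma h}-1+2h\varepsilon$. Applying~\eqref{eq:mgf} for $k$ more steps, we get
\[
\pr(E>k_0+k)\le(\mathrm e^{\sigma h}-1+2h\varepsilon)\,\mathrm e^{-(1+\delta/2)\Lambda}.
\]
Multiply by $h$ and sum over the vertices. Each component with more than $k_0+k$ edges is counted at least $2k$ times. So the expected number of such components is $O(\varepsilon n/k)\,\mathrm e^{-(1+\delta/2)\Lambda}=O(\mathrm e^{-\delta\Lambda/2})=o(1)$.

\smallskip
\emph{Lower bound for $\eta<0$.} Fix $0<\delta<1/20$, and now let $k=\lfloor2(1-20\delta)\beta\varepsilon^{-2}\Lambda\rfloor$ and $\sigma=(1+3\delta)\varepsilon/\beta$. During the first $\delta\varepsilon M/(2\beta)$ steps, \eqref{eq:drift2} gives $|\mu_i+\varepsilon|\le\delta\varepsilon$. These steps contain $\Theta(\mathrm e^\Lambda/\Lambda)$ disjoint blocks of length $k$. A block starting at $i$ is \emph{good} if
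\[
S_{i+j}>S_i\ \text{ for all }\delta k\le j\le k,\qquad\text{and}\qquad S_{i+k}-S_i\le6\delta\varepsilon k.
\]
Given $\mathcal F_i$, tilt the conditional law of each increment in the block exponentially with parameter $\sigma$. The tilted increments have conditional means in $[\delta\varepsilon,5\delta\varepsilon]$ and bounded variances. Since $\varepsilon^2k\to\infty$, with tilted probability $1-o(1)$ their martingale part stays below $\delta^2\varepsilon k$ in absolute value, and then the block is good. On this event, by~\eqref{eq:mgf}, the density of the original law with respect to the tilted one is at least
\[
\exp\Big(-6\delta\varepsilon k\sigma-(1+\delta)\varepsilon k\sigma+(\beta-o(1))\frac{k\sigma^2}2\Big)\ge\exp\Big(-(1+16\delta)\frac{k\varepsilon^2}{2\beta}\Big)\ge\mathrm e^{-(1-4\delta)\Lambda}.
\]
So each block is good with conditional probability at least $\frac12\mathrm e^{-(1-4\delta)\Lambda}$, and whp some block is good. In a good block $N_{i+j}\ge S_{i+j}-S_i>0$ for $\delta k\le j\le k$, so these steps belong to one component. Hence $E_1\ge(1-\delta)k-1$ whp.

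\smallskip
\emph{The case $\eta>0$.} By~\eqref{eq:drift2}, Doob's inequality and $\sqrt{\varepsilon n}=o(\varepsilon^2n)$,
\begin{equation}\label{eq:parabola}
S_i=\varepsilon i-\frac{\beta i^2}{2M}+\op(\varepsilon^2n)\qquad\text{uniformly in }i\le i_0.
\end{equation}
For $i\le\varepsilon M/(4\beta)$ we have $\mu_i\ge2\varepsilon/3$. By~\eqref{eq:mgf}, $\exp(-\varepsilon S_i/(2\beta)+\varepsilon^2i/(5\beta))$ is a supermartingale in this range. Let $i_1=\lceil\varepsilon^{-2}\sqrt\Lambda\,\rceil=o(\varepsilon n)$. The maximal inequality shows that whp $S_i>0$ for $i_1\le i\le\varepsilon M/(4\beta)$. By~\eqref{eq:parabola}, $S$ then stays positive until step $(2-\op(1))\varepsilon M/\beta$, and it falls below $\min_{i\le i_1}S_i-2$ by step $(2+\op(1))\varepsilon M/\beta$.

So the component that is being explored at step $i_1$ has $(2+\op(1))\varepsilon M/\beta$ edges. The earlier components have at most $i_1=o(\varepsilon^{-2}\Lambda)$ edges. The step at which the large component is finished is a stopping time. Given the history up to this step, the undiscovered vertices form a configuration model. Its Molloy--Reed parameter is the current value of $\mu_i$, which is $-(1+\op(1))\varepsilon$ by~\eqref{eq:drift2}. It satisfies the other assumptions with the same $\beta$. The case $\eta<0$, applied conditionally, gives the formula for $E_2$.
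\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}(b) for $\sG$]
By Lemma~\ref{lem:off}, whp all components of $\sH$ have $O(|\eta|n)=o(n)$ blobs. Apply Lemma~\ref{lem:avg} with $f(B)=h_B$ and with $f(B)=|B|$. For any fixed $\delta>0$, whp every component of $\sH$ with $E$ edges corresponds to a component of $\sG$ whose size differs from $\gamma E$ by at most $\delta E+O(\ln n)$. The discarded blobs have size $O(\ln n)$. Finally, $\ln n=o(\eta^{-2}\Lambda)$, because either $|\eta|\le n^{-1/6}$ or $\Lambda\ge\frac12\ln n$. So the claim follows from Lemma~\ref{lem:off}.
\end{proof}

\subsubsection{Inside the window}

We use the following results of Dhara, van der Hofstad, van Leeuwaarden and Sen \cite[Theorem~1]{DHLS} and of Bhamidi and Sen \cite[Theorem~2.2(ii)]{BS}. We have normalized their limits by Brownian scaling.

\begin{theorem}[Critical configuration model, \cite{DHLS,BS}]\label{thm:CM}
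Consider configuration models with degrees $(h_B)$ of sum $M\to\infty$. Assume that the empirical degree distribution converges, together with its third moment, to a law with finite third moment and positive mass at $1$. Let $\beta=\lim\sum_B(h_B)_3/M$ and $\eta=\sum_Bh_B(h_B-2)/M$, and assume that $\beta>0$ and $\eta\beta^{-2/3}M^{1/3}\to\theta$.

Then the ordered component sizes divided by $\beta^{-1/3}M^{2/3}$ converge in distribution to $\xi(\theta)$ in $\ell^2_\downarrow$. The components, with distances divided by $\beta^{-2/3}M^{1/3}$ and with uniform probability measures, converge in distribution to $\cM(\theta)$ in the product GHP topology.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:B}(a) for $\sG$]
By Cauchy--Schwarz, $\sH$ has $\Theta(n)$ vertices. By~\eqref{eq:exp}, every subsequence has a further subsequence along which its degree distribution converges with all moments. Under the limit law, $h(h-2)$ has mean $0$ and $(h)_3$ has positive mean, so there is positive mass at $1$. Hence the conclusions of Theorem~\ref{thm:CM} hold for $\sH$. We transfer them to $\sG$.

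\smallskip
\emph{Sizes.} For a component $C$ of $\sG$, let $J(C)$ be its number of blobs with $h_B\ge1$. By Lemma~\ref{lem:avg} with $k_n=n^{3/4}$, for any $\delta>0$ we have whp
\[
\Big(\sum_C\big(|C|-\gamma J(C)\big)^2\Big)^{1/2}\le\delta\Big(\sum_CJ(C)^2\Big)^{1/2}+O(\sqrt n\ln n).
\]
So the left-hand side is $\op(n^{2/3})$. The same holds with $u(C)$ and $\gamma'$. Decreasing rearrangement is a contraction in $\ell^2$, which gives the first assertion. The entries of $\xi(\theta)$ are positive and distinct, so for fixed $i$ the $i$th largest components of $\sG$ and $\sH$ whp correspond to each other. It remains to compare these two as metric measure spaces.

\smallskip
\emph{Distances.} Let $L_0=O(\ln n)$ be the largest blob size. There are $(1+\eta)M$ ordered pairs of distinct half-edges in a common blob. Let $\zeta_n$ be the average of $\len$ over them, so that $\zeta_n\to\zeta$. A \emph{route} consists of distinct blobs $B_1,\dots,B_j$ and such pairs $(e_l,e_l')$ in $B_l$, where $e_l'$ is matched to $e_{l+1}$ for $l<j$. Its length is $\sum_l\len(e_l,e_l')$.

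Any $j-1$ prescribed pairs are all matched with probability at most $(M-2j)^{-(j-1)}$. Apply Hoeffding's inequality to $j$ independent uniform pairs $(e_l,e_l')$. For $j\le n^{2/5}$, it shows that the expected number of routes with $j$ blobs whose length differs from $\zeta_nj$ by more than $n^{3/10}$ is at most
\[
\frac{((1+\eta)M)^j}{(M-2j)^{j-1}}\cdot2\exp\Big(-\frac{2n^{3/5}}{jL_0^2}\Big)\le2M\exp\Big(O(n^{1/15})-\frac{2n^{1/5}}{L_0^2}\Big).
\]
So whp there is no such route for any $j\le n^{2/5}$. Similarly, the expected number of cycles of length $j\le L_0$ in $\sH$, including loops and double edges, is at most $((1+\eta)M/(M-2j))^j=O(1)$. So whp $\sH$ has at most $\ln^2n$ cycles of length at most $L_0$. We also know that whp the $i$th largest component of $\sH$ has diameter at most $n^{1/3}\ln n$. Assume these three events.

Let $x,y\in\cC_i$, and let $k$ be the distance of their blobs in $\sH$. The interior of a geodesic of $\sH$ is a route. Lifting it to $\sG$ gives $\mathrm{dist}_{\sG}(x,y)\le\zeta_nk+O(n^{3/10})$.

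Conversely, take a geodesic of $\sG$ from $x$ to $y$. By the bound just proved, its length is at most $n^{2/5}$. Go along it. Whenever it later returns to the current blob after using a matching edge, replace the section up to its last visit by a shortest path inside the blob. The removed section is a geodesic between two vertices of one blob, so its length is less than $L_0$. Its matching edges form a closed trail of $\sH$, and hence contain a cycle of length at most $L_0$. Different sections give edge-disjoint cycles, so the total length grows by at most $L_0\ln^2n$. The new path traverses a route with at least $k-1$ and at most $n^{2/5}$ blobs. Therefore, uniformly in $x,y\in\cC_i$,
\begin{equation}\label{eq:dist}
\mathrm{dist}_{\sG}(x,y)=\zeta_nk+O(n^{3/10}).
\end{equation}

\smallskip
\emph{Measures.} Fix $\delta>0$. By tightness in the Gromov--Hausdorff topology, there is $r$ such that, with probability at least $1-\delta$, the $i$th largest component of $\sH$ is covered by $r$ balls of radius $\delta n^{1/3}$. Let $\cV_l$ be the union of the first $l$ balls. Consider two probability measures on this component: the uniform one, and the one proportional to $|B|$. By Lemma~\ref{lem:avg}, which holds simultaneously for all choices of centers, they differ by $\op(1)$ on each $\cV_l$. The same is then true for the cells $\cV_l\setminus\cV_{l-1}$, which have diameter at most $2\delta n^{1/3}$. As $\delta$ is arbitrary, the Prokhorov distance of the two measures is $\op(1)$ once distances are divided by $n^{1/3}$.

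The second measure is the image of the uniform measure on $\cC_i$ under the contraction of blobs. Together with~\eqref{eq:dist}, this shows that the rescaled $i$th components of $\sG$ and $\sH$ have GHP distance $\op(1)$.
\end{proof}

\subsubsection{Conditioning on simplicity}\label{sss:simple}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
A \emph{defect} of a matching is a loop, or a pair of parallel edges, on the vertex set $[n]$. Let $Z$ be the number of defects. There are at most $\Delta$ half-edges per vertex and $M=\Theta(n)$. So, by~\cite{B80}, there is a bounded sequence $\phi_n$ such that
\begin{equation}\label{eq:poisson}
\ev\binom Zr=\frac{\phi_n^r}{r!}+o(1)\quad\text{for each fixed }r,\qquad\text{and}\qquad\pr(Z=0)=\mathrm e^{-\phi_n}+o(1).
\end{equation}
Thus statements that hold whp for $\sG$ also hold whp given $Z=0$. This proves part~(b).

For part~(a), let $\Phi$ be a bounded Lipschitz function of either the two rescaled size vectors, or the first $i$ rescaled components. We claim that for each fixed $r$,
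\begin{equation}\label{eq:cov}
\ev\Big[(\Phi-\ev\Phi)\binom Zr\Big]\to0.
\end{equation}
The Bonferroni inequality $\big|\ind{Z=0}-\sum_{r<k}(-1)^r\binom Zr\big|\le\binom Zk$, combined with \eqref{eq:poisson} and \eqref{eq:cov}, then gives $\ev[\Phi\mid Z=0]-\ev\Phi\to0$, which proves~(a).

Let $\cD$ range over the sets of $r$ potential defects that can occur together, and let $q_\cD$ be the probability that they all occur. Starting from $\sG$, insert the pairs of $\cD$ one at a time by switchings: to insert $ee'$, match $e$ with $e'$ and match their former partners with each other. The resulting graph $\sG^\cD$ has the law of $\sG$ conditioned on $\cD$. So the left-hand side of~\eqref{eq:cov} equals
\begin{equation}\label{eq:switch}
\sum_\cD q_\cD\,\ev\big[\Phi(\sG^\cD)-\Phi(\sG)\big].
\end{equation}
Each $\cD$ spans a multigraph of bounded size with at least as many edges as vertices. Hence $\sum_\cD q_\cD=O(1)$, and the sum of $q_\cD$ over those $\cD$ that use a given half-edge is $O(1/n)$.

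Call a half-edge \emph{heavy} if its component in $\sG$ has more than $n^{3/5}$ vertices. The number of heavy half-edges is at most $\Delta n^{-3/5}\sum_l|\cC_l|^2=\op(n)$. It is also at most $\Delta n$, so its mean is $o(n)$. Therefore the cases where $\cD$ uses a heavy half-edge contribute $o(1)$ to~\eqref{eq:switch}. In all other cases, the switchings only affect a union of components with $O(n^{3/5})$ vertices. This changes the rescaled size vectors by $o(1)$. Outside an event of probability $o(1)$ that does not depend on $\cD$, it also leaves the $i$ largest components unchanged. This proves~\eqref{eq:cov}, and completes the proofs of Proposition~\ref{prop:B} and of Theorems~\ref{thm:window} and~\ref{thm:outside}.
\end{proof}

\end{document}
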